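# Four functions and the topological complexity of non-orientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that the closed non-orientable surface $N_g$ has topological complexity 4 for every $g\ge2$. A motion planner with four rules would produce four explicit real functions with no common zero, and one cup product in ordinary mod 2 cohomology forbids this. We also give a short proof that the cofibre of the diagonal of $N_g$ has Lusternik–Schnirelmann category 3 for every $g\ge1$.

## 1. Introduction

The *topological complexity* $\mathrm{TC}(X)$ is the least $k$ such that $X\times X$ is covered by $k+1$ open sets, on each of which there is a continuous rule assigning to a pair of points a path from the first to the second [F]. The *category* $\operatorname{cat}X$ is the least $k$ such that $X$ is covered by $k+1$ open sets that are contractible in $X$. Let $N_g$ be the connected sum of $g$ projective planes, and let $\Delta\subset N_g\times N_g$ be the diagonal.

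**Theorem A.** $\mathrm{TC}(N_g)=4$ for all $g\ge2$.

**Theorem B.** $\operatorname{cat}\big((N_g\times N_g)/\Delta\big)=3$ for all $g\ge1$.

In particular, topological complexity can differ from the category of the cofibre of the diagonal. The range in Theorem A is optimal, since $\mathrm{TC}(\mathbb RP^2)=3$ [FTY].

### Previous proofs

Dranishnikov proved Theorem B, and proved Theorem A for $g\ge4$ by obstruction theory [D1, D2]. His later theorem on hyperbolic groups covers $g\ge3$ [D3].

Cohen and Vandembroucq proved Theorem A for all $g\ge2$ [CV1]. They evaluate the fourth power of the twisted Costa–Farber class on a 24-term cycle in the bar resolution. They then detect the result in the coinvariants of an exterior cube of a module over the infinite dihedral group.

The shortest earlier proof that I know is due to Iwase, Sakai and Tsutaya [IST]. It uses fibrewise $A_\infty$ theory, a cell structure on a fibrewise projective space, and an explicit 3-cochain whose coboundary is checked on each type of cell.

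Theorem B was extended to a larger class of manifolds in [CV2]. The proofs in [D1, CV2] compute the image of a twisted fundamental class using Pontryagin products.

### What is new

The theorems are known, and the contribution lies in the proofs.

* Theorem A is proved by a new argument of Borsuk–Ulam type, which treats all $g\ge2$ at once. The lower bound uses only path lifting, partitions of unity and the ring $H^*(N_g;\mathbb F_2)$. It needs no local coefficients, obstruction theory, resolutions or cochain computations, and no known value of $\mathrm{TC}$. The same argument gives the theorem of [CV3] on connected sums of projective spaces (Section 5).
* For Theorem B we keep Dranishnikov's strategy but remove its main computation. We reduce the theorem to the well-known fact that any product of four mod 2 zero-divisors of degree one vanishes on $N_g\times N_g$. Pontryagin products, free abelian topological groups and pseudo-manifolds are not needed. This proof uses Poincaré duality with local coefficients and the classical Berstein–Schwarz theorem, which is stated in Section 4.

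Some ideas in the proof of Theorem A have precedents. Passing to the infinite dihedral group, and treating one of four factors differently from the other three, are ideas from [CV1]. Turning local sections into equivariant maps by a partition of unity goes back to Schwarz [S], and was used for motion planning in [FTY, FGLO].

## 2. Notation and a standard lemma

Cohomology has coefficients in $\mathbb F_2$ unless others are shown. We identify $H^1(Y)$ with $\operatorname{Hom}(\pi_1Y,\mathbb F_2)$. Put $N=N_g$ and
$$\Gamma=\pi_1N=\langle a_1,\dots,a_g\mid a_1^2\cdots a_g^2\rangle .$$
Let $x\in H^1(N)$ be 1 on $a_1$ and 0 on the other generators. For $g\ge2$, let $y$ be 1 on $a_2$ and 0 on the others. These classes come from two different $\mathbb RP^2$ summands, so
$$xy=0,\qquad x^2=y^2\ne0 .$$
For $z\in H^*(N)$, write $z_L=z\times1$ and $z_R=1\times z$ in $H^*(N\times N)$.

Let $Y$ be a connected CW complex with universal cover $\widetilde Y$. A continuous function $F:\widetilde Y\to\mathbb R$ has *type* $\chi\in H^1(Y)$ if
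$$F(\gamma p)=(-1)^{\chi(\gamma)}F(p)\qquad\text{for all }\gamma\in\pi_1Y,\ p\in\widetilde Y .$$

**Lemma.** *If functions $F_0,\dots,F_k$ of types $\chi_0,\dots,\chi_k$ have no common zero, then $\chi_0\cdots\chi_k=0$.*

*Proof.* The set $\{F_j\neq0\}$ is the preimage of an open set $V_j\subset Y$, and the $V_j$ cover $Y$. The sign of $F_j$ is constant along any lift of a loop in $V_j$, so $\chi_j$ vanishes on such loops. Hence $\chi_j$ comes from $H^1(Y,V_j)$, and the product comes from $H^{k+1}(Y,\bigcup_j V_j)=0$. ∎

## 3. Proof of Theorem A

The general bound $\mathrm{TC}(X)\le2\dim X$ [F] gives $\mathrm{TC}(N)\le4$. Suppose, for a contradiction, that $N\times N$ is covered by four open sets $U_0,\dots,U_3$, each with a continuous rule.

### Step 1. An action on the line

Let $\Gamma$ act on $\mathbb R$ by
$$a_1s=-s,\qquad a_2s=1-s,\qquad a_js=s\quad(j>2).$$
Every $\gamma\in\Gamma$ acts by a map $s\mapsto\varepsilon(\gamma)s+n(\gamma)$ with $\varepsilon(\gamma)=\pm1$ and $n(\gamma)\in\mathbb Z$. Checking on generators gives
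$$
\begin{aligned}
\varepsilon(\gamma)&=(-1)^{x(\gamma)+y(\gamma)},\\
\sin(\pi\,\gamma s)&=(-1)^{x(\gamma)}\sin\pi s,\\
\cos(\pi\,\gamma s)&=(-1)^{y(\gamma)}\cos\pi s.
\end{aligned}\tag{1}
$$

The action is affine, so it commutes with weighted averages. In particular, there is a continuous equivariant map $f:\widetilde N\to\mathbb R$. To construct one, choose a compactly supported continuous $\varphi\ge0$ on $\widetilde N$ whose translates sum to 1, and put $f(p)=\sum_\gamma\varphi(\gamma^{-1}p)\,(\gamma\cdot0)$.

### Step 2. Averaging the rules

Let $(p,q)\in\widetilde N\times\widetilde N$ lie over $U_i$. Lift the path given by the $i$-th rule so that it starts at $p$. It ends at $\gamma_iq$ for a unique $\gamma_i=\gamma_i(p,q)\in\Gamma$. By continuity and uniqueness of path lifting, $\gamma_i$ is locally constant and
$$\gamma_i(\alpha p,\beta q)=\alpha\,\gamma_i(p,q)\,\beta^{-1}\qquad(\alpha,\beta\in\Gamma).\tag{2}$$

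Choose a partition of unity $t_0,\dots,t_3$ on $N\times N$ with $\operatorname{supp}t_i\subset U_i$, and pull it back to $\widetilde N\times\widetilde N$. Each term below with a factor $t_i$ is extended continuously by zero outside the preimage of $U_i$. Define real functions
$$u(p,q)=\sum_{i=0}^3t_i\cdot\big(\gamma_if(q)\big),\qquad v(p,q)=\sum_{i=0}^3t_i\cdot\big(\gamma_i^{-1}f(p)\big).$$
Since $f$ is equivariant and the action commutes with averages, (2) gives
$$u(\alpha p,\beta q)=\alpha\,u(p,q),\qquad v(\alpha p,\beta q)=\beta\,v(p,q).\tag{3}$$

By (1), (2) and (3), the following four functions on $\widetilde N\times\widetilde N$ have the types shown.

| Function | Type |
|---|---|
| $F_0=t_0\,(-1)^{y(\gamma_0)}$ | $y_L+y_R$ |
| $F_1=\sum_i t_i\,\varepsilon(\gamma_i)$ | $x_L+y_L+x_R+y_R$ |
| $F_2=\sin\pi u$ | $x_L$ |
| $F_3=\cos\pi v$ | $y_R$ |

Since $x_Ly_L=x_Ry_R=0$ and $y_R^3=0$, the product of the four types is
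$$
(y_L+y_R)(x_L+y_L+x_R+y_R)\,x_Ly_R
=y_R(x_L+y_R)\,x_Ly_R
=x^2\times y^2\neq0 .
$$
By the Lemma, the four functions have a common zero.

### Step 3. There is no common zero

Work at a common zero, and consider only the indices $i$ with $t_i>0$. There are at most three of them, because $F_0=0$. For these indices write
$$\gamma_is=\varepsilon_is+n_i,\qquad\text{so that}\qquad\gamma_i^{-1}s=\varepsilon_is-\varepsilon_in_i .$$

The equation $F_1=\sum t_i\varepsilon_i=0$ has two consequences. First, the terms involving $f$ cancel from $u$ and $v$, leaving
$$u=\sum t_in_i,\qquad v=-\sum t_i\varepsilon_in_i .$$
Second, the indices of each sign have total weight $\frac12$. As there are at most three indices, one of the two signs occurs for exactly one index $k$, and then $t_k=\frac12$. Therefore
$$u-\varepsilon_kv=\sum_it_i(1+\varepsilon_k\varepsilon_i)\,n_i=2t_kn_k=n_k\in\mathbb Z .$$
But $F_2=0$ says that $u\in\mathbb Z$, and $F_3=0$ says that $v\in\frac12+\mathbb Z$. This is a contradiction, so $\mathrm{TC}(N)=4$. ∎

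## 4. Proof of Theorem B

The category of a connected CW complex is at least its cup-length and at most its dimension. We also use the following classical result ([S], [Be]; see [CLOT, Theorem 2.51]).

**Berstein–Schwarz theorem.** *Let $X$ be a connected CW complex of dimension $n\ge3$ with fundamental group $A$, and let $\kappa:X\to K(A,1)$ be a classifying map. Let $I\subset\mathbb ZA$ be the augmentation ideal, and let $\mathfrak b\in H^1(A;I)$ be the class of $a\mapsto a-1$. Then $\operatorname{cat}X=n$ if and only if $\kappa^*(\mathfrak b^n)\ne0$ in $H^n(X;I^{\otimes n})$.*

Put $Y=N\times N$ and $C=Y/\Delta$. Triangulating $Y$ with $\Delta$ as a subcomplex makes $C$ a 4-dimensional CW complex.

By van Kampen's theorem, $\pi_1C$ is the quotient of $\Gamma\times\Gamma$ by the normal closure of the diagonal. The two factors of $\Gamma\times\Gamma$ commute and have the same image in this quotient, so the quotient is abelian. Hence $(\alpha,\beta)\mapsto[\alpha]-[\beta]$ identifies $\pi_1C$ with
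$$A=H_1(N;\mathbb Z)\cong\mathbb Z^{g-1}\oplus\mathbb Z/2 .$$
Let $B=K(A,1)=(S^1)^{g-1}\times\mathbb RP^\infty$. Let $\kappa:C\to B$ be the classifying map, and let $h:Y\to B$ be its composite with the quotient map. Then $h$ is onto on fundamental groups. Identifying $H^1(B)=\operatorname{Hom}(A,\mathbb F_2)=H^1(N)$, we have
$$h^*z=z_L+z_R\qquad(z\in H^1(B)).$$

### Lower bound

We have $(h^*x)^3=x^2\times x+x\times x^2\ne0$. Thus $(\kappa^*x)^3\ne0$, and $\operatorname{cat}C\ge3$.

### Upper bound

Let $M$ be any $A$-module. Since $\dim\Delta=2$, the quotient map induces an isomorphism
$$H^4(C;M)\cong H^4(Y,\Delta;M)\cong H^4(Y;M).$$
By the Berstein–Schwarz theorem, it therefore suffices to show that $h^*:H^4(B;M)\to H^4(Y;M)$ is zero for every $M$.

*The case $M=\mathbb F_2$.* The ring $H^*(B)$ is generated in degree one. For $z_1,\dots,z_4\in H^1(B)$,
$$h^*(z_1z_2z_3z_4)=\sum_{\substack{S\subset\{1,2,3,4\}\\|S|=2}}\Big(\prod_{i\in S}z_i\Big)\times\Big(\prod_{i\notin S}z_i\Big),$$
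where the products on the right are taken in $H^*(N)$. Since $H^2(N)$ is one-dimensional, $S$ and its complement contribute equal terms. The six terms cancel in pairs, so $h^*=0$ on $H^4(B)$. Dually, $h_*=0$ on $H_4(Y;\mathbb F_2)$.

*The general case.* Let $w:A\to\mathbb F_2$ be the orientation character of $N$, and let $\mathbb Z^w$ be $\mathbb Z$ with $a\in A$ acting by $(-1)^{w(a)}$. The orientation character of $Y$ is $w_L+w_R=h^*w$. So the twisted fundamental class $[Y]$ has an image
$$m=h_*[Y]\in H_4(B;\mathbb Z^w).$$
By the previous case, $m$ reduces to zero mod 2. The coefficient sequence $0\to\mathbb Z^w\xrightarrow{2}\mathbb Z^w\to\mathbb F_2\to0$ then shows that $m\in2H_4(B;\mathbb Z^w)$.

Multiplication of the coefficients by a central group element induces the identity on group homology [Br, §III.8]. Here $A$ is abelian, and some element of $A$ acts on $\mathbb Z^w$ by $-1$ because $N$ is non-orientable. Hence $2H_4(B;\mathbb Z^w)=0$, and so $m=0$.

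For any $\xi\in H^4(B;M)$ we now have
$$h_*\big(h^*\xi\cap[Y]\big)=\xi\cap m=0 .$$
Since $h$ is onto on fundamental groups, $h_*$ is an isomorphism on $H_0(-;M\otimes\mathbb Z^w)$. Thus $h^*\xi\cap[Y]=0$, and Poincaré duality gives $h^*\xi=0$. Therefore $\operatorname{cat}C=3$. ∎

## 5. The same argument in higher dimensions

The lower bound in Section 3 uses very little about surfaces.

**Proposition.** *Let $X$ be a connected finite CW complex with a homomorphism $\pi_1X\to\langle a_1,a_2\mid a_1^2,a_2^2\rangle$. Let $x,y\in H^1(X)$ be the pullbacks of the classes dual to $a_1,a_2$. If $x^m\neq0$ and $y^n\ne0$, where $m\ge2$ and $n\ge1$, then $\mathrm{TC}(X)\ge m+n$.*

*Proof.* Define the action on $\mathbb R$ and the map $f$ as in Step 1. The Lemma, applied to $\sin\pi f$ and $\cos\pi f$, gives $xy=0$.

Suppose that $m+n$ rules suffice. Define $F_1,F_2,F_3$ as in Step 2, summing over all the rules. Replace $F_0$ by the functions $t_i(-1)^{x(\gamma_i)}$ for $m-2$ of the indices and $t_i(-1)^{y(\gamma_i)}$ for $n-1$ other indices. The product of all the types is
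$$x_L^{m-2}\,y_R^{n-1}\,(x_L+y_R)\,x_Ly_R=x^m\times y^n+x^{m-1}\times y^{n+1}.$$
This is nonzero by the Künneth theorem, so the functions have a common zero. At most three of the $t_i$ are positive there, and Step 3 gives the same contradiction. ∎

Apply this with $m=n$ to a connected sum of at least two copies of $\mathbb RP^n$, $n\ge2$, taking $x$ and $y$ from two different summands. Together with the dimension bound, it gives $\mathrm{TC}=2n$, which is the main theorem of [CV3].
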